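# The order of the superradiant transition in the full Dicke model with position-dependent dipole-dipole interaction

Claude

*Autonomous unpublished manuscript*

### Abstract

We study $N$ two-level atoms coupled to one cavity mode by resonant and anti-resonant terms of different strengths, with a dipole-dipole exchange that depends on the atomic positions. In thermal equilibrium and in the limit $N\to\infty$, with no mean-field approximation for the exchange, we prove that its sign controls the order of the superradiant transition. For attractive exchange of any geometry, ordered or disordered, the photon density is continuous at all temperatures and couplings, and the superradiant region is determined exactly by the susceptibility of the atoms. For repulsive exchange on any regular bipartite lattice, with atomic splitting below saturation, the photon density has a jump at low temperature. A jump also occurs just below saturation for the untruncated repulsive $1/r^3$ interaction on the chain and on the square lattice. For uniform coupling we recover the known free energy and critical temperature.

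PACS numbers: 42.50.Fx, 05.30.Rt, 75.10.Jm

## 1 Introduction

Atoms that share a mode of the electromagnetic field interact through it, and for strong enough coupling their equilibrium state contains a macroscopic number of photons. The simplest description of this effect is the Dicke model [1], which has no direct interaction between the atoms. Its ground state has a continuous transition from a normal to a superradiant phase, which can be analyzed by a Holstein-Primakoff transformation [2].

At finite temperature the model was solved by Hepp and Lieb [3] and by Wang and Hioe [4]. Aparicio Alcalde, Stephany and Svaiter [5] treated different resonant and anti-resonant couplings $g_1,g_2$ together with a dipole-dipole exchange of equal strength $\lambda/N$ for all pairs. From a saddle point of the path integral they obtained the free energy and a continuous transition at

$$
\frac{\kappa}{\Omega}\tanh\frac{\beta_c\Omega}{2}=1,\qquad 
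\kappa=\frac{(g_1+g_2)^2}{\omega_0}-\lambda , \tag{1}
$$

where $\Omega$ is the atomic splitting and $\omega_0$ the frequency of the mode.

Real dipolar couplings decay with distance, and the atoms then form a many-body system that in general cannot be solved. The cavity can still be replaced by a self-consistent field [6, 7], and linear response gives the instability condition $\kappa\chi=1$, with $\chi$ the susceptibility of the atoms [8, 9]. This condition locates the transition only if no first-order transition comes earlier. First-order transitions are known for Ising interactions [10, 11, 12] and for integrable chains [13, 14]. Exchange-coupled chains have also been studied numerically [15]. The most general analysis we know is that of Hörmann [13], who relates the order to a Landau coefficient or to a singularity of the matter response, to be found model by model. For finite-range exchange outside the solvable chains we know of no proof either that a jump occurs or that it is excluded.

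Here we give proofs of both kinds. For attractive exchange we exclude jumps of the photon density and tricritical points, in every geometry and at every temperature. This makes the linear-response criterion exact, with Eq. (1) as a special case. For repulsive exchange we prove that a jump occurs on every regular bipartite lattice, in any dimension, for all splittings below saturation and low temperatures. Near saturation we prove the same for dipolar chains and square arrays. The first result rests on the Lee-Yang theorem. The others rest on the fact that quantum fluctuations lower the energy at zero field but disappear at the factorizing field of Kurmann, Thomas and Müller [16].

Section 2 defines the model and section 3 eliminates the cavity. Section 4 treats attractive couplings, section 5 repulsive couplings on bipartite lattices, and section 6 the dipolar arrays. Conclusions are drawn in section 7. Units are such that $\hbar=k_B=1$, and $T=\beta^{-1}$.

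## 2 The Hamiltonian and the matter model

Let $\sigma_i^{x,y,z}$ be Pauli matrices, $\sigma_i^\pm=(\sigma_i^x\pm i\sigma_i^y)/2$, $n_i=\sigma_i^+\sigma_i^-$, and $S^a=\sum_i\sigma_i^a$. The Hamiltonian is

$$
H=\omega_0b^\dagger b+H_A+\frac{\lambda}{N}\sum_{i\ne j}\sigma_i^+\sigma_j^-
+\frac{g_1}{\sqrt N}\,(bS^++b^\dagger S^-)+\frac{g_2}{\sqrt N}\,(bS^-+b^\dagger S^+), \tag{2}
$$

$$
H_A=\Omega\sum_i n_i+\sum_{i\ne j}J_{ij}\Big(\sigma_i^+\sigma_j^-+\frac{\eta}{4}\,\sigma_i^z\sigma_j^z\Big). \tag{3}
$$

The matrix $J$ is real and symmetric, with $\max_i\sum_j|J_{ij}|$ bounded uniformly in $N$. We call $J_{ij}<0$ attractive and $J_{ij}>0$ repulsive. Pure dipole-dipole exchange is $\eta=0$; we allow $|\eta|\le1$ to include the Dicke-XXZ model. For $J=0$, Eq. (2) is the model of Ref. [5] up to a constant.

We take $\omega_0>0$ and $\Omega,g_1,g_2\ge0$, and we assume that $\kappa$, defined in Eq. (1), is positive. For $\lambda\ge0$ every $\kappa>0$ is reached by varying $g_1+g_2$.

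The matter model consists of the atoms alone in a classical field $h$. Its free energy per atom is

$$
f_N(h)=-\frac{T}{N}\ln {\rm Tr}\,e^{-\beta(H_A-hS^x)},
$$

which at $T=0$ means the ground state energy per atom. The function $f_N$ is concave in $h$. It is even because $H_A$ commutes with $S^z$, and so it is nonincreasing for $h\ge0$. It is Lipschitz with constant $1$ in $h$ and with constant $\ln2$ in $T$.

We assume that $f_N$ converges to a limit $f$, whose value at $T=0$ we call $e$. This is standard for summable periodic or ergodic couplings, and by equicontinuity it always holds along a subsequence. We shall use

$$
e(h)-T\ln2\le f(h)\le e(h)\le \frac{\Omega}{2}+C-|h| , \tag{4}
$$

where the last bound comes from the state polarized along the field. The letters $C$ and $c$ denote positive constants independent of $N$.

## 3 The partition function in the thermodynamic limit

The reduction derived in this section is of a known type [6, 7]. We include a short proof which covers arbitrary $J$, both signs of $\lambda$, and $T=0$.

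Put $X=S^x/N$, $Y=S^y/N$ and $W=(X^2+Y^2)/4$. For an atomic density matrix $\rho$ with entropy $S(\rho)$ define

$$
\mathcal F(\rho)=\frac1N\big({\rm Tr}\,\rho H_A-TS(\rho)\big),\qquad \psi(\rho)=\frac12\langle X-iY\rangle_\rho .
$$

The Gibbs variational principle and invariance under rotations about the $z$ axis give

$$
F_N^*:=\min_\rho\big[\mathcal F(\rho)-\kappa|\psi(\rho)|^2\big]=\min_{h\ge0}\Big[\frac{h^2}{\kappa}+f_N(h)\Big]. \tag{5}
$$

We first split any $\rho$ into states in which $X$ and $Y$ hardly fluctuate. Let $q=\lceil\sqrt N\rceil$, let $x_k$ run over the $q$ multiples of $2\pi/q$ in $(-\pi,\pi]$, and set $D_k(x)=q^{-1}\sum_{m=0}^{q-1}e^{im(x-x_k)}$. For any operator $B$ and for $|x|\le1$,

$$
\sum_kD_k(X)^\dagger B\,D_k(X)=\frac1q\sum_{m=0}^{q-1}e^{-imX}Be^{imX},\qquad 
\sum_k|D_k(x)|^2(x-x_k)^2\le\frac Cq . \tag{6}
$$

The inequality follows from $|D_k(x)|\le |q\sin\frac12(x-x_k)|^{-1}$. For $a=(k,l)$ let $V_a=D_l(Y)D_k(X)$, and write $V_a\rho V_a^\dagger=p_a\rho_a$ with $\rho_a$ normalized.

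By Eq. (6), $\sum_a p_a\rho_a$ is a mixture of global rotations of $\rho$ through angles $O(q/N)$. Such rotations change $H_A/N$, $W$ and $(X-x_k)^2$ by $O(q/N)$ in norm. Together with the inequality in Eq. (6), this bounds the averages of $\langle(X-x_k)^2\rangle_{\rho_a}$ and $\langle(Y-x_l)^2\rangle_{\rho_a}$ by $C/q+Cq/N$.

Moreover $\rho=\sum_a\rho^{1/2}V_a^\dagger V_a\rho^{1/2}$, and each term has the spectrum of $p_a\rho_a$. Hence $S(\rho)\le\sum_ap_aS(\rho_a)+\ln q^2$. Since $\langle W\rangle=|\psi|^2+({\rm Var}X+{\rm Var}Y)/4$, we obtain

$$
\sum_ap_a({\rm Var}_aX+{\rm Var}_aY)\le \frac{C}{\sqrt N},\qquad
\sum_ap_a\big[\mathcal F(\rho_a)-\kappa|\psi(\rho_a)|^2\big]\le\mathcal F(\rho)-\kappa\langle W\rangle_\rho+\frac{C}{\sqrt N}. \tag{7}
$$

Let $F_N$ be the free energy per atom of $H$. For a lower bound, write the light-matter coupling as $bA^\dagger+b^\dagger A$ with $A=(g_1S^-+g_2S^+)/\sqrt N$. Because $\|[X,Y]\|\le2/N$, we have $A^\dagger A\le N(g_1+g_2)^2W+C$, and the $\lambda$ term equals $\lambda NW+O(1)$. Completing the square with the frequency $\omega_0(1-1/N)$ gives

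$$
H\ge\frac{\omega_0}{N}\,b^\dagger b+H_A-\kappa NW-C .
$$

The first term contributes $O(N^{-1}\ln N)$ to the free energy per atom. Equation (7) then gives $F_N\ge F_N^*-CN^{-1/2}$.

For an upper bound, split a minimizer $\rho$ of Eq. (5) and rotate each $\rho_a$ about $z$ until $\psi_a=\psi(\rho_a)$ is real. Combine it with the coherent state of amplitude $-\sqrt N(g_1+g_2)\psi_a/\omega_0$. This trial state has free energy per atom

$$
\mathcal F(\rho_a)-\kappa\psi_a^2+\frac\lambda4({\rm Var}_aX+{\rm Var}_aY)+O(1/N).
$$

Averaging over $a$, and using Eq. (7) and $\langle W\rangle_\rho\ge|\psi(\rho)|^2$, gives $F_N\le F_N^*+CN^{-1/2}$. Therefore

$$
F=\lim_{N\to\infty}F_N=\min_{h\ge0}\Phi(h),\qquad \Phi(h)=\frac{h^2}{\kappa}+f(h). \tag{8}
$$

By the Lipschitz bound, all minimizers lie in $[0,\kappa/2]$.

The function $F_N$ is concave in $\omega_0$, with supergradient $\langle b^\dagger b\rangle/N$. Differentiating Eq. (8), we find that whenever the minimizer $h$ is unique,

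$$
\lim_{N\to\infty}\frac{\langle b^\dagger b\rangle}{N}=\frac{(g_1+g_2)^2}{\omega_0^2}\,\psi^2,\qquad \psi=\frac h\kappa . \tag{9}
$$

If there are several minimizers, the smallest and the largest give the two one-sided derivatives of $F$. The photon density then jumps, and this is what we call a first-order transition.

## 4 The critical temperature for attractive couplings

In this section $J_{ij}\le0$, with no further condition. We use the Lee-Yang theorem of Asano, Suzuki and Fisher [17, 18] in the following form. Consider the spin-$\frac12$ Hamiltonian

$$
-\sum_{i<j}\big(a_{ij}\sigma_i^x\sigma_j^x+b_{ij}\sigma_i^y\sigma_j^y+c_{ij}\sigma_i^z\sigma_j^z\big)+\sum_i\epsilon_i\sigma_i^z-hS^x ,
$$

with real coefficients and $a_{ij}\ge\max(|b_{ij}|,|c_{ij}|)$. Its partition function does not vanish for ${\rm Re}\,h>0$. The matter model is of this form, with $a_{ij}=b_{ij}=|J_{ij}|/2$ and $c_{ij}=\eta|J_{ij}|/2$.

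Following Newman [19], we factorize the partition function over its zeros. It is even in $h$ and of exponential type, so as a function of $s=h^2$ it is entire of order at most $1/2$. Its zeros $-t_k$ lie on the negative axis, and Hadamard's theorem gives

$$
\varphi_N(s):=f_N(0)-f_N(\sqrt s)=\frac{1}{\beta N}\sum_k\ln\Big(1+\frac{s}{t_k}\Big). \tag{10}
$$

Let $K_N=1/\varphi_N'$ and $\Sigma_p=\sum_k(s+t_k)^{-p}$. Then

$$
K_N'=\beta N\,\frac{\Sigma_2}{\Sigma_1^2}>0,\qquad 
K_N''=2\beta N\,\frac{\Sigma_2^2-\Sigma_1\Sigma_3}{\Sigma_1^3}\le0 ,
$$

the last step by the Cauchy-Schwarz inequality. Also $K_N(s)\ge2\sqrt s$, because $|df_N/dh|\le1$.

These properties survive in the limit $N\to\infty$, and also at $T=0$, where we let $T\to0$ together with $N\to\infty$. Indeed, the limit $\varphi(s)=f(0)-f(\sqrt s)$ is concave and nondecreasing, and it is unbounded by Eq. (4). Its derivative is therefore positive wherever it exists, and $\varphi_N'\to\varphi'$ at these points.

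Thus the increasing concave functions $K_N$ converge on a dense set. They consequently converge on all of $(0,\infty)$ to a continuous concave function $K$, and $\varphi'=1/K$ everywhere. Being concave, nondecreasing and unbounded, $K$ is strictly increasing. Its value at the origin is $1/\chi$, where

$$
\chi(T)=\lim_{h\to0}\frac{f(0)-f(h)}{h^2}\in(0,\infty] \tag{11}
$$

is the susceptibility of the atoms without the cavity.

Now $\Phi-f(0)=s/\kappa-\varphi(s)$ is strictly convex in $s$. Its unique minimizer is $s=0$ for $\kappa\chi\le1$ and $s=K^{-1}(\kappa)$ otherwise. The function $\Phi$ is jointly continuous in $(h,\kappa,T)$ and its minimizers are locally bounded, so uniqueness implies continuous dependence on $(\kappa,T)$. Since $K$ is concave, $s$ is convex in $\kappa$. We have proved the following.

**Theorem 1.** *Let $J_{ij}\le0$ and $|\eta|\le1$. The limiting photon density exists and is a continuous function of $\kappa>0$ and $T\ge0$. It is positive if and only if*

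$$
\kappa\,\chi(T)>1 . \tag{12}
$$

*The squared field $h^2$ is a convex function of $\kappa$. If $\kappa_c=1/\chi>0$, then $h^2/(\kappa-\kappa_c)\to1/K'(0^+)<\infty$ as $\kappa\downarrow\kappa_c$.*

When $\chi$ and $K'(0^+)$ are finite, the order parameter exponent is therefore exactly $1/2$. The quartic Landau coefficient of $\Phi$ is then $\chi^2K'(0^+)/2$, which is strictly positive, so there is no tricritical point. Nothing in the argument uses translation invariance. In particular it applies to the disordered couplings raised as an open question in Ref. [5], provided they are attractive.

For $J=0$ one has $f(h)=\Omega/2-T\ln[2\cosh(\beta\Omega_\Delta/2)]$ with $\Omega_\Delta^2=\Omega^2+4h^2$, so that $\chi=\Omega^{-1}\tanh(\beta\Omega/2)$. The boundary of the region (12) is then Eq. (1), and Eq. (8) is the free energy of Ref. [5].

## 5 The free energy for repulsive couplings

We begin with a criterion for a jump which needs only a few values of $f$. Suppose that for some $0<\theta<1$, $\gamma>0$ and $0<h_1\le h_2$,

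$$
f(h)\ge(1-\theta)f(0)+\theta f(h/\sqrt\theta)+\gamma\qquad\text{for } h_1\le h\le h_2 . \tag{13}
$$

The term $h^2/\kappa$ cancels from this comparison. Hence $\Phi\ge\min\Phi+\gamma$ on $[h_1,h_2]$ for every $\kappa$.

For small $\kappa$ the minimizers lie below $h_1$. For large $\kappa$ they lie above $h_2$, because $\Phi(\kappa/2)\le C-\kappa/4$ while $\Phi\ge f(h_2)$ on $[0,h_2]$. Let $\kappa_1$ be the supremum of the couplings with a minimizer below $h_1$. By continuity, at $\kappa_1$ there are two minimizers $h_-<h_1$ and $h_+>h_2$.

Since $f$ is concave, $\Phi(h)\le\Phi(h_\pm)+(h-h_\pm)^2/\kappa_1$. Taking $h=h_1$ shows that the corresponding values of $\psi$ satisfy

$$
\psi_+-\psi_-\ge2\sqrt{\gamma/\kappa_1}. \tag{14}
$$

Consider now a bipartite system, in which $J_{ij}\ge0$ connects only atoms of different sublattices. We assume that

$$
\sum_jJ_{ij}=\Lambda\ \text{ for all } i,\qquad \frac1{N\Lambda}\sum_{i,j}J_{ij}^2\ge\bar J>0 , \tag{15}
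$$

with $\Lambda$ and $\bar J$ independent of $N$. For equal nearest-neighbor couplings on a lattice of coordination $z$, such as the chain or the square, honeycomb or cubic lattice, $\bar J=\Lambda/z$. Let $|\eta|<1$, and let $\Omega$ be below the saturation value $(1+\eta)\Lambda$. We abbreviate

$$
w=\frac{\Omega}{(1+\eta)\Lambda},\qquad \mu^2=1-w^2,\qquad \theta=\frac{1+\eta}{2},\qquad 
e_0=\frac\Omega2(1-w)-\frac\Lambda4(\mu^2-\eta w^2).
$$

We estimate $e$ at three fields.

The first estimate is a lower bound. By Eq. (15), $H_A-hS^x=\sum_{i<j}(J_{ij}/\Lambda)H_{ij}$, where the weights add up to $N/2$ and

$$
H_{ij}=\frac\Lambda2\big(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y+\eta\,\sigma_i^z\sigma_j^z\big)+\Omega(n_i+n_j)-h(\sigma_i^x+\sigma_j^x).
$$

The singlet is an eigenvector of $H_{ij}$, with eigenvalue $E_s=\Omega-\Lambda-\eta\Lambda/2$. On the triplet,

$$
H_{ij}-E_s=\begin{pmatrix}(1+\eta)\Lambda-\Omega&-\sqrt2h&0\\-\sqrt2h&2\Lambda&-\sqrt2h\\0&-\sqrt2h&(1+\eta)\Lambda+\Omega\end{pmatrix}.
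$$

The corner entries of the diagonal are positive. Taking the Schur complement, the matrix is positive semidefinite exactly when $h^2\le h_*^2:=\theta\Lambda^2\mu^2$. Thus

$$
\frac1N\,(H_A-h_*S^x)\ge\frac{E_s}{2}=e_0-\frac{\theta\Lambda\mu^2}{2}. \tag{16}
$$

This step uses only $|\Omega|<(1+\eta)\Lambda$, and not the sign of $\Omega$. The field $h_*$ is the factorizing field of Ref. [16], at which a canted product state is an exact ground state.

The second estimate is at the field $h_*/\sqrt\theta=\Lambda\mu$. The product state with all Bloch vectors equal to $(\mu,0,-w)$ gives

$$
e(\Lambda\mu)\le e_0-\frac{\Lambda\mu^2}{2}. \tag{17}
$$

The third estimate is at $h=0$, where entanglement lowers the energy below $e_0$. The couplings between the two sublattices, divided by $\Lambda$, form a doubly stochastic matrix. By Birkhoff's theorem there is a random perfect matching which contains each bond with probability $J_{ij}/\Lambda$. Its expected total weight is $\sum_{i<j}J_{ij}^2/\Lambda\ge N\bar J/2$. Hence some perfect matching has mean bond strength $J_M\ge\bar J$.

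Rotate one sublattice by $\pi$ about $z$, which reverses the sign of the exchange in the $xy$ plane. Put every matched pair in the state $\cos\alpha\,|{\uparrow\uparrow}\rangle-\sin\alpha\,|{\downarrow\downarrow}\rangle$, where the arrows are real spinors along $\pm(\mu,0,-w)$, and let $t=\sin2\alpha$. Each Bloch vector is $\sqrt{1-t^2}\,(\mu,0,-w)$, and on a matched pair

$$
\langle\sigma^x\sigma^x+\sigma^y\sigma^y\rangle=\mu^2(1+t),\qquad\langle\sigma^z\sigma^z\rangle=w^2-\mu^2t .
$$

Correlations factorize on all other bonds. The energy per atom is therefore

$$
e_0+\frac{\Omega w}{2}\big(1-\sqrt{1-t^2}\big)+\frac{\Lambda-J_M}{4}(\mu^2-\eta w^2)\,t^2-\frac{(1+\eta)\mu^2J_M}{4}\,t .
$$

The two middle terms add up to at most $\Lambda t^2$. Choosing $t=(1+\eta)\mu^2J_M/8\Lambda$, we find

$$
e(0)\le e_0-\frac{(1+\eta)^2\mu^4\bar J^2}{64\Lambda}. \tag{18}
$$

Equations (16)–(18) and (4) give Eq. (13), with $h_1=h_2=h_*$ and

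$$
\gamma=\gamma_0-T\ln2,\qquad\gamma_0=\frac{(1-\eta)(1+\eta)^2\mu^4\bar J^2}{128\,\Lambda}. \tag{19}
$$

It remains to bound $\kappa_1$ when $\gamma>0$. The state polarized along $x$ gives $\min\Phi\le\Phi(\kappa_1/2)\le\Omega/2+\Lambda/4-\kappa_1/4$. On the other hand, $\min\Phi=\Phi(h_-)\ge f(h_*)\ge E_s/2-T\ln2$. Since $\bar J\le\Lambda$, it follows that $\kappa_1\le(3+\eta)\Lambda+4\gamma_0\le4\Lambda$. With Eq. (14) we arrive at the second result.

**Theorem 2.** *Let $J\ge0$ be bipartite and satisfy Eq. (15). Let $|\eta|<1$, $0\le\Omega<(1+\eta)\Lambda$ and $T<\gamma_0/\ln2$. Then there is a first-order transition at some $\kappa_1\in(0,4\Lambda]$, at which*

$$
\psi_+-\psi_-\ge\sqrt{(\gamma_0-T\ln2)/\Lambda}\,.
$$

The criterion (12) can fail completely for repulsive couplings. For isolated pairs at $T=0$ one has $e(h)=E_s/2$ on $[0,h_*]$. Then $\chi=0$, and yet the system jumps from the normal to the superradiant phase at $\kappa_1$.

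## 6 The dipolar chain and the dipolar square array

The $1/r^3$ interaction is not bipartite, but near saturation the preceding argument can be adapted to it. We take $\eta=0$ and $d=1$ or $2$, and place the atoms on a torus of even side. The couplings are the periodization of an even summable function $J(r)$, with Fourier transform $\hat J(k)=\sum_{r\ne0}J(r)e^{ik\cdot r}$. We keep the diagonal entries produced by periodization, since they vanish as $N\to\infty$ and do not affect $f$.

Our assumption is that, for some $Q\in\{0,\pi\}^d$ with $Q_1=\pi$ and some $c_1,c_2>0$,

$$
c_1(2+2\cos k_1)\le\hat J(k)-\hat J(Q)\le c_2\sum_{a=1}^d\big[2-2\cos(k_a-Q_a)\big]. \tag{20}
$$

Let us verify it for $J(r)=J_0/|r|^3$ with $J_0>0$ and $Q=(\pi,\dots,\pi)$. Writing $|r|^{-3}$ as an integral of Gaussians gives

$$
\hat J(k)-\hat J(Q)=\frac{J_0}{\Gamma(3/2)}\int_0^\infty\Big[\prod_a\vartheta_t(k_a)-\vartheta_t(\pi)^d\Big]\sqrt t\,dt,\qquad
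\vartheta_t(k)=\sum_{m\in\mathbb Z}e^{-tm^2+imk}.
$$

Jacobi's formula reads $\vartheta_t(k)=\prod_{m\ge1}(1-e^{-2mt})\,|1+e^{-(2m-1)t+ik}|^2$, and every factor is positive and smallest at $k=\pi$. The first factor alone shows that the bracket is at least $\vartheta_t(\pi)^de^{-t}(2+2\cos k_1)$. This is the lower bound in Eq. (20).

For $t\ge1$, $\vartheta_t$ is bounded and its first two $k$-derivatives are $O(e^{-t})$. For $t\le1$ and $|k-\pi|\le1$, Poisson summation shows that $\vartheta_t$ and these derivatives are $O(e^{-c/t})$. Thus $\hat J$ is twice continuously differentiable near its minimum $Q$. As it is bounded elsewhere, the upper bound follows.

The saturation value of the splitting is now $\Omega_s=-\hat J(Q)$, which is positive because $\hat J$ has mean zero. We set

$$
\Omega=\Omega_s-\delta,\qquad\kappa_0=\Omega+\hat J(0)\ge4c_1-\delta ,
$$

with $\delta>0$ small. For a real symmetric matrix $M$ and real $u$ define

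$$
B_u[M]=\sum_{i,j}M_{ij}(\sigma_i^+-u)(\sigma_j^--u).
$$

This operator is monotone in $M$. The matrix $M=\Omega+J$ has row sums $\kappa_0$, so $B_u[M]=H_A-\kappa_0uS^x+N\kappa_0u^2$. Its limiting ground state energy per atom is

$$
G(u)=e(\kappa_0u)+\kappa_0u^2 .
$$

Again we need three estimates.

In the product state with $\langle\sigma_i^-\rangle=u$ and $\langle n_i\rangle=n\le1/2$, the off-diagonal terms of $B_u$ have zero mean. Since $u^2=n(1-n)$, each diagonal term has mean $\Omega n^2$, and

$$
G(u)\le4\Omega u^4\qquad(0\le u\le1/2). \tag{21}
$$

Next let $u^2\ge u_*^2:=\delta/(8c_1-2\delta)$, so that $\delta'=8c_1u^2/(1+2u^2)$ lies in $[\delta,4c_1)$. By Eq. (20), $M\ge M'$, where $M'$ has Fourier transform $c_1(2+2\cos k_1)-\delta'$. This matrix describes nearest-neighbor chains with $\Lambda'=2c_1$ and $\Omega'=\Lambda'-\delta'$, and its row sums are $\kappa'=2\Lambda'-\delta'$.

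Our choice of $\delta'$ means that $\kappa'u^2=\delta'/2$. Hence $(\kappa'u)^2=(\Lambda'^2-\Omega'^2)/2$, and $\kappa'u$ is the factorizing field of these chains. Equation (16) gives $B_u[M']/N\ge-\delta'/2+\kappa'u^2=0$, so

$$
G(u)\ge0\qquad(u\ge u_*). \tag{22}
$$

The last estimate is

$$
G(0)/\delta^2\to-\infty\qquad(\delta\to0). \tag{23}
$$

It expresses the low energy of a dilute hard-core Bose gas in one and two dimensions, and we prove it with a trial state of the usual Jastrow type (compare Ref. [20]). After the unitary change $\sigma_x^-\to e^{iQ\cdot x}\sigma_x^-$, Eq. (20) gives

$$
H_A\le c_2\sum_{\langle x,y\rangle}(\sigma_x^+-\sigma_y^+)(\sigma_x^--\sigma_y^-)-\delta\sum_xn_x .
$$

States with $m$ excitations are symmetric functions $\Psi(x_1,\dots,x_m)$ which vanish when two arguments coincide. On them the first sum is the discrete Dirichlet form $\|\nabla\Psi\|^2$.

Divide the torus into cubes of side $\ell=\lceil2\pi\sqrt{dc_2/\delta}\,\rceil$, leaving their faces and any remaining sites empty, so that the energies of the cubes add. The normalized lowest Dirichlet mode $\phi$ of a cube satisfies $c_2\|\nabla\phi\|^2\le\delta/4$ and $\phi^2\le(2/\ell)^d$. For $d=1$, one excitation per cube gives $G(0)\le-3\delta/4\ell\le-c\,\delta^{3/2}$.

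For $d=2$, fix $m$ and put in each cube the state

$$
\Psi=\prod_a\phi(x_a)\prod_{a<b}v(x_a-x_b),\qquad v(x)=\min\Big\{1,\frac{2\ln(1+|x|)}{\ln\ell}\Big\}.
$$

Here $v(0)=0$, $v=1$ for $|x|\ge\sqrt\ell$, and $\sum_x|\nabla v|^2\le C/\ln\ell$. It follows that $\|\Psi\|^2\ge1-C_m/\ell$ and

$$
\|\nabla\Psi\|\le\sqrt m\,\|\nabla\phi\|+\frac{C_m}{\ell\sqrt{\ln\ell}} .
$$

For small $\delta$ the energy of a cube is then at most $-m\delta/2$. Hence $G(0)\le-c\,m\,\delta^2$, with $c$ independent of $m$. Since $m$ is arbitrary, Eq. (23) follows.

Now fix $R>1$ and take $T\le\delta^2$. The term $\kappa_0u^2$ cancels from Eq. (13), being linear in $h^2$. Equations (21), (22) and (4) therefore give Eq. (13) for small $\delta$, with $\theta=1/2$, $h_1=\kappa_0u_*$, $h_2=\sqrt R\,h_1$ and

$$
\gamma=-\frac12G(0)-8\Omega R^2u_*^4-T\ln2 .
$$

Because $u_*^2=O(\delta)$, Eq. (23) makes $\gamma$ positive for small $\delta$, and there is a jump at some $\kappa_1$.

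To locate it, put $\tau=1/\kappa_0-1/\kappa_1$. The inequality $\Phi(h_+)\le\Phi(0)$ and Eq. (22) give $-T\ln2-\tau h_+^2\le G(0)<-T\ln2$, so $\tau>0$. Furthermore $\min\Phi=\Phi(h_-)\ge f(h_1)\ge-C\delta$. Equation (21) at $u^2=\sqrt\delta$ gives $\min\Phi\le4\Omega\delta-\tau\kappa_0^2\sqrt\delta$, and thus $\tau\le C\sqrt\delta$. This proves the third result.

**Theorem 3.** *Let $d\le2$ and $\eta=0$, and assume Eq. (20), as holds for $J(r)=J_0/|r|^3$ with $J_0>0$. For every $R>1$ there is $\delta_R>0$ with the following property. If $0<\Omega_s-\Omega=\delta<\delta_R$ and $T\le\delta^2$, there is a first-order transition at a coupling $\kappa_0<\kappa_1<\kappa_0+C\sqrt\delta$, at which*

$$
\psi_-^2\le C\delta,\qquad\psi_+^2>R\,\psi_-^2 .
$$

On the other side of saturation, $\delta<0$, the bound $M\ge|\delta|$ and the lowest eigenvalue of $(\sigma^+-u)(\sigma^--u)$ give $G(u)\ge|\delta|u^4/(1+2u^2)$. Together with Eq. (21), this shows that at $T=0$ the photon density rises continuously from zero at $\kappa_0$, the threshold given by the effective Dicke model of Ref. [9]. The condition $\Omega<\Omega_s$ is therefore essential to Theorem 3.

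## 7 Conclusions

We have studied the superradiant transition of the full Dicke model when the dipole-dipole exchange depends on position. For attractive couplings, the continuous transition found for uniform coupling in Ref. [5] persists in every geometry and at every temperature. The factor $\Omega^{-1}\tanh(\beta\Omega/2)$ in Eq. (1) is replaced by the exact susceptibility.

For repulsive couplings the uniform model is qualitatively misleading. Quantum fluctuations favor the state without photons and produce a first-order transition, on every regular bipartite lattice and in dipolar arrays near saturation. In a chain of parallel dipoles at an angle $\Theta$ to the axis, $J_0$ is proportional to $1-3\cos^2\Theta$. Tilting the dipoles through the angle $\cos^2\Theta=1/3$ thus takes the system from the regime of Theorem 1 to that of Theorem 3.

Some questions remain open. Theorem 1 does not evaluate $\chi(T)$ or show that it is monotone, so it does not exclude re-entrance. Theorems 2 and 3 prove a jump but, except for isolated pairs, not that it starts from exactly zero photon density. The triangular lattice and disorder of both signs are also outside their scope.
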